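\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L^m}
\newcommand{\HH}{\dot{\mathcal H}^{s_c}}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}

\title[Logarithmic growth of critical norms]{Logarithmic growth of critical norms for nonscattering radial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study radial solutions of the three-dimensional wave equation with a power nonlinearity of degree $p>3$, $p\neq5$. We prove that the critical Sobolev norm of a nonscattering solution tends to infinity, as conjectured by Duyckaerts and Yang for $p<5$, and that so does a whole scale of weaker invariant norms. Unless the equation is both focusing and energy-supercritical, the square of the Sobolev norm is at least $c|\log(T_+-t)|$ for blow-up solutions and $c\log t$ for global ones. In the remaining case we obtain this rate under a type I bound, and in general a double logarithmic bound on the running supremum. For $3<p<5$ we construct a global nonscattering solution, with compactly supported data, which attains the logarithmic rate.
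\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and background}
We are interested in real-valued radial solutions on $\R^{1+3}$ of
\begin{equation}\label{NLW}
(\partial_t^2-\Delta)u=\iota|u|^{2m}u,\qquad \vec u(0)=(u_0,u_1),
\end{equation}
where $m>1$ and $\iota=1$ (focusing) or $\iota=-1$ (defocusing). The scaling of the equation preserves the norm of $\HH=\dot H^{s_c}\times\dot H^{s_c-1}$, $s_c=\frac32-\frac1m$, and also the norm
$$\|(u_0,u_1)\|_{\LL}=\Big(\int_0^\infty|r\partial_ru_0|^m+|ru_1|^m\,dr\Big)^{1/m}$$
introduced in \cite{DR}. The problem is locally well-posed in both spaces \cite{LS,DY}. Let $T_+$ be the maximal time of existence. We say that $u$ \emph{scatters} if $T_+=\infty$ and $\vec u(t)$ approaches a free wave in the space where the data were taken.

Suppose $m\neq2$, so that the equation is not energy-critical. Radial solutions that are bounded in $\HH$ scatter \cite{KM,DKM,Sh}; see \cite{KV,DLMM} for the nonradial defocusing case. Duyckaerts and Roy \cite{DR} proved that for $m>2$ the $\HH$ norm of a nonscattering radial solution tends to infinity. Duyckaerts and Yang \cite[Theorem 3]{DY} proved the same for the $\LL$ norm and all $m\neq2$. Their work raises the following questions.
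\begin{itemize}
\item Does the $\HH$ norm tend to infinity for $m<2$, when it is weaker than the $\LL$ norm? They conjecture that it does.
\item Can the regularity of the norm be lowered?
\item Is there an explicit rate, as in the theorem of Merle and Rapha\"el \cite{MR} for the Schr\"odinger equation?
\item Are there global nonscattering solutions? They suggest that there might be none if the data decay fast enough.
\end{itemize}
Dodson \cite{Do} has since shown that all radial $\HH$ solutions scatter when $\iota=-1$ and $1<m<2$. For the cubic equation ($m=1$), Duyckaerts and Negro \cite{DN} found global solutions whose critical norm grows like $(\log t)^{1/2}$. They also note that no analogue of \cite{MR} was known for \eqref{NLW}. Defocusing supercritical blow-up has been obtained in dimensions four and higher \cite{CIP,SWZ}; to our knowledge it remains open in dimension three. We address the four questions above for radial solutions.

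\subsection{A scale of critical spaces}
Let $\beta=1-\frac1m$. The free wave with data $(u_0,u_1)$ is $r^{-1}(\Phi(t+r)-\Phi(t-r))$, where
\begin{equation}\label{Phi}
\Phi(x)=\tfrac12xu_0(|x|)+\tfrac12\int_0^{|x|}ru_1(r)\,dr,\qquad x\in\R.
\end{equation}
For $m<q<\infty$ define the scale-invariant norms
$$\|(u_0,u_1)\|_{\X^q}^q=\iint_{\R^2}\frac{|\Phi(x)-\Phi(y)|^q}{|x-y|^{\beta q+2}}\,dx\,dy,\qquad
\|(u_0,u_1)\|_{\X^\infty}=\sup_{x\ne y}\frac{|\Phi(x)-\Phi(y)|}{|x-y|^\beta}.$$
The space $\X^q$ measures $\beta+\frac1q$ derivatives of $\Phi$ in $L^q$. One has $\LL\subset\X^q\subset\X^\infty$. Moreover $\HH=\X^2$ if $m<2$, and $\HH\subset\LL$ if $m>2$ (see Subsection \ref{SS:prelim}).

\subsection{Growth of the critical norms}
\begin{maintheo}\label{T:limit}
Let $m>1$, $m\ne2$, and let $u$ be a radial solution of \eqref{NLW}, with data in $\LL$ or in $\HH$, that does not scatter. Then
$$\lim_{t\to T_+}\|\vec u(t)\|_{\X^q}=+\infty\quad\text{for every }q\in(m,\infty).$$
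In particular $\|\vec u(t)\|_{\HH}\to+\infty$.
\end{maintheo}
This contains the theorems of \cite{DR,DY} and proves the conjecture of \cite{DY}. To state the rates, let
$$L(t)=\begin{cases}|\log(T_+-t)|&\text{if }T_+<\infty,\\ \log t&\text{if }T_+=\infty,\end{cases}\qquad A(t)=2+\sup_{0\le s\le t,\ r>0}r^{\frac1m}|u(s,r)|.$$
\begin{maintheo}\label{T:rate}
Let $u$ be as in Theorem \ref{T:limit}, and let $(\X,q)$ be $(\LL,m)$ or $(\HH,2)$. If $\iota=1$, one may also take $(\X^q,q)$ with $m<q<\infty$. There are $c,C>0$, depending only on $m$ and $\X$, such that the following holds for all $t$ close to $T_+$.
\begin{enumerate}
\item[(a)] If $\iota=1$ and $m<2$, or if $\iota=-1$ and $m>2$, then
$$\|\vec u(t)\|_{\X}\ge c\,L(t)^{1/q}.$$
\item[(b)] If $\iota=1$ and $m>2$, then
$$\|\vec u(t)\|_{\X}\ge e^{-CA(t)^{2m+1}}L(t)^{1/q},\qquad \sup_{0\le s\le t}\|\vec u(s)\|_{\X}\ge c\,(\log L(t))^{\frac1{2m+1}}.$$
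\end{enumerate}
\end{maintheo}
The case $\iota=-1$, $m<2$ is covered by \cite{Do}. Our last result shows that the exponent in (a) is optimal, and that Theorem \ref{T:limit} fails for $\X^\infty$ and for $L^{3m}$.
\begin{maintheo}\label{T:example}
Let $\iota=1$ and $1<m<2$. There is a radial $C^2$ solution of \eqref{NLW} with compactly supported data which is global for positive times and does not scatter. For each pair $(\X,q)$ of Theorem \ref{T:rate} it satisfies, for large $t$,
$$\|\vec u(t)\|_{\X}\approx(\log t)^{1/q},\qquad \|\vec u(t)\|_{\X^\infty}+\|u(t)\|_{L^{3m}(\R^3)}\lesssim1.$$
\end{maintheo}

These results fall short of the natural complete statement, which would be (a) for all $m\neq 2$ and both signs. In case (b) we prove the logarithmic rate only when $A(t)$ is bounded. The reason is that the relevant singular stationary solution then oscillates with growing amplitude near the origin, and our control of its perturbations degenerates. We also do not prove that (a) is optimal for finite time blow-up.

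The proofs do not use profile decompositions. We show that a nonscattering solution emits a definite amount of radiation at most dyadic scales, and that this radiation is still visible at time $t$. That a nonradiating solution should coincide with a singular stationary one is the central idea of \cite{DKM,Sh,DR,DY}. We make it quantitative by solving the equation inward, with $r$ as the evolution variable. Obtaining a logarithm by counting scales goes back to \cite{MR}; see \cite{Ta,BP} for the Navier--Stokes equations, where \cite{BP} has a result of the same type as (b).

Section \ref{S:small} contains the small data theory and Section \ref{S:rigid} the rigidity statement. Theorems \ref{T:limit} and \ref{T:rate} are proved in Section \ref{S:global} for global solutions and in Section \ref{S:blowup} for blow-up solutions. Section \ref{S:example} proves Theorem \ref{T:example}.

\subsection*{Notations}
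We let $p=2m+1$, $f(s)=|s|^{2m}s$ and
$$w=ru,\qquad v=r^{-\beta}w=r^{1/m}u,\qquad N=\iota r^{-2m}f(w)=\iota r^{\beta-2}f(v).$$
The null coordinates are $a=t+r$, $b=t-r$. Square brackets, as in $w[a,b]$, indicate that a function is evaluated in these coordinates. We write $[\Phi]_J$ for the H\"older seminorm of order $\beta$ on an interval $J$, and $\mathcal M$ for the uncentered maximal function. Outside Theorem \ref{T:example} and its proof, $C$, $c$ and implicit constants depend only on $m$ and $\X$, while $C_u$ may depend on $u$.

\section{Null coordinates and small data theory}\label{S:small}
\subsection{Preliminaries}\label{SS:prelim}
We use the following facts from the Cauchy theory.
\begin{itemize}
\item For data in $\LL$, $\vec u\in C([0,T_+),\LL)$ and $N\in L^1([0,t],L^m(dr))$ for $t<T_+$. If $T_+<\infty$, then $\vec u(t)$ has no limit in $\LL$ as $t\to T_+$ \cite[Section 2]{DY}.
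\item For data in $\HH$, $\vec u\in C([0,T_+),\HH)$ and $u\in L^{4m}([0,t]\times\R^3)$ for $t<T_+$. Free waves lie in $L^{4m}(\R^{1+3})$, and $u$ scatters if $u\in L^{4m}([0,T_+)\times\R^3)$ (see \cite{LS} and \cite[Section 2.1]{DR}).
\end{itemize}
We identify $(u_0,u_1)$ with $\Phi$. Then $\|\Phi\|_{\LL}\approx\|\Phi'\|_{L^m(\R)}$ by \cite[Section 2.1]{DY}, and $\|\Phi\|_{\HH}\approx\|\Phi\|_{\dot H^{s_c}(\R)}$ by the Fourier transform. Since $s_c=\beta+\frac12$, this gives the stated relations for $\HH$. Morrey's inequality reads
\begin{equation}\label{Morrey}
[\Phi]_J^q\lesssim\iint_{J\times J}\frac{|\Phi(x)-\Phi(y)|^q}{|x-y|^{\beta q+2}}\,dx\,dy,\qquad [\Phi]_J\le\|\Phi'\|_{L^m(J)}.
\end{equation}
Following Hedberg \cite{He}, write $|\Phi(x+h)-\Phi(x)|\le|h|^\beta\min([\Phi]_\R,|h|^{1/m}\mathcal M\Phi'(x))$ and integrate in $h$, then in $x$. This gives
\begin{equation}\label{GN}
\|\Phi\|_{\X^q}^q\lesssim\|\Phi\|_{\X^\infty}^{q-m}\|\Phi\|_{\LL}^m .
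\end{equation}
By \eqref{Morrey}, any $\Phi\in\X^q$, $q<\infty$, satisfies
\begin{equation}\label{little}
\frac{|\Phi(x)-\Phi(y)|}{|x-y|^\beta}\to0\quad\text{as }|x-y|\to0,\ |x-y|\to\infty,\text{ or }\min(x,y)\to\infty.
\end{equation}

Let $\Psi_t(t+\cdot)$ be the function \eqref{Phi} associated with $\vec u(t)$, so that
$$w(t,r)=\Psi_t(t+r)-\Psi_t(t-r).$$
By \eqref{little}, $v$ is continuous on $[0,T_+)\times[0,\infty]$ and vanishes for $r=0$ and $r=\infty$. The equation is $4\partial_a\partial_bw=N$. With $N$ extended as an odd function of $r$, it gives $\partial_t\Psi_t'(x)=\frac12N(t,x-t)$ for $x\neq t$. Thus, for any time $\tau$ and in the sense of distributions,
\begin{align}
\partial_aw[a,b]&=\Psi_\tau'(a)+\frac14\int_{2\tau-a}^bN[a,b']\,db'&&(a>\tau),\label{in}\\
\partial_bw[a,b]&=-\Psi_\tau'(b)+\frac14\int_{2\tau-b}^aN[a',b]\,da'&&(b<\tau).\label{out}
\end{align}
We refer to these as the incoming and outgoing waves. Duhamel's formula is
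\begin{equation}\label{Duh}
w[a,b]=\Psi_\tau(a)-\Psi_\tau(b)+\frac14\iint_{D[a,b]}N\,da'\,db',
\end{equation}
where $D[a,b]=\{b'\le b\le a'\le a,\ a'+b'\ge2\tau\}$ at times after $\tau$, and $D[a,b]=\{b\le b'\le a\le a',\ a'+b'\le2\tau\}$ at times before $\tau$. Most of our estimates come from $|N|=r^{\beta-2}|v|^p$ and the identity, valid for $0<\theta<1$,
\begin{equation}\label{key}
\iint_{b\le x\le a\le y}(a-b)^{\theta-2}\,da\,db=\iint_{x\le b\le y\le a}(a-b)^{\theta-2}\,da\,db=\frac{(y-x)^\theta}{\theta(1-\theta)}.
\end{equation}

\subsection{Small data}
\begin{lemma}\label{L:small}
There is $\eps_0>0$ with the following property. Let $\Omega$ lie on one side of $\{t=\tau\}$ and contain $D[a,b]$ whenever it contains $[a,b]$. If $|\Psi_\tau(a)-\Psi_\tau(b)|\le\eps r^\beta$ on $\Omega$ with $\eps\le\eps_0$, then $|v|\le2\eps$ on $\Omega$.

Furthermore, if $[\Psi_\tau]_\R\le M$ with $M\geq1$, then $|v|\le4M$ on $\{t\ge\tau,\ r\ge CM^m(t-\tau)\}$.
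\end{lemma}
\begin{proof}
Let $\omega(s)$ be the supremum of $|v|$ on $\Omega\cap\{|t-\tau|\le s\}$. By \eqref{Duh} and \eqref{key}, $\omega\le\eps+C\omega^p$, and we conclude by continuity in $s$. On $\{r\ge k(t-\tau)\geq0\}$ with $k\ge2$, the set $D$ has area $O(r^2/k^2)$ and $r'\approx r$ on it. Hence $\omega\le2M+Ck^{-2}\omega^p$, and the same argument applies.
\end{proof}

\subsection{A scattering criterion}
When $T_+<\infty$ we will consider the condition
\begin{equation}\label{away}
v\text{ is bounded on }[0,T_+)\times[\delta,\infty)\text{ for every }\delta>0.
\end{equation}
\begin{proposition}\label{P:crit}
There is $\eta_0>0$ with the following property. Let $0<\rho\le\infty$, and assume $|v(t_1,r)|\le\eta_0$ for $r<\rho$ and $[\Psi_{t_1}]_{[t_1,t_1+\rho)}\le\eta_0$. If $T_+=\rho=\infty$, then $u$ scatters. If $T_+<\infty$ and \eqref{away} holds, then $t_1+\rho\le T_+$.
\end{proposition}
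\begin{proof}
\EMPH{Step 1} On $\Omega=\{t\ge t_1,\ a<t_1+\rho\}$ we have $|\Psi_{t_1}(a)-\Psi_{t_1}(b)|\lesssim\eta_0r^\beta$. This is clear if $b\ge t_1$. If $b<t_1$, write the difference as $\Psi_{t_1}(a)-\Psi_{t_1}(2t_1-b)+w(t_1,t_1-b)$. By Lemma \ref{L:small}, $|v|\lesssim\eta_0$ on $\Omega$.

We prove the second assertion by contradiction. In both cases there is then $\delta\in(0,\infty]$, equal to $\infty$ if $T_+=\infty$, such that for $t\ge t_1$ we have $|v|\lesssim\eta_0$ on $\{r<\delta\}$ and $|v|\le C_u$ on $\{r\ge\delta\}$. It suffices to deduce that $u$ scatters. Let $t_1<t_2<T_+$.

\EMPH{Step 2. Data in $\LL$} The function $G(x)=|\Psi'_{t_1}(x)|+\int_{t_1}^{t_2}|N(s,x-s)|\,ds$ belongs to $L^m$ and dominates $|\Psi_s'|$ for $s\in[t_1,t_2]$. Hence $|v(s,r)|\le2r^{1/m}\mathcal MG(x)$ when $r=|x-s|$. Since
$$\int_0^\infty r^{\beta-2}\min(\eta_0,r^{1/m}y)^p\,dr=C\eta_0^{2m}y,$$
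we get $G\le|\Psi_{t_1}'|+C\eta_0^{2m}\mathcal MG+H$. Here $H(x)=C_u\int_{t_1}^{T_+}(\delta+|x-s|)^{-1-1/m}ds$ is in $L^m$, and is absent if $\delta=\infty$. By the maximal theorem, $\|G\|_{L^m}$ is bounded independently of $t_2$. So $\Psi_t'$ converges in $L^m$ as $t\to T_+$, and $u$ scatters.

\EMPH{Step 3. Data in $\HH$} The $L^{4m}_{t,x}$ norm of $u$ is a multiple of the $L^{4m}(d\mu)$ norm of $v$, where $d\mu=r^{-2}da\,db$. Let
$$\mathcal Th[a,b]=r^{-\beta}\iint_{b'\le b\le a'\le a}r'^\beta h\,d\mu'.$$
By \eqref{key}, $\mathcal T(r^{1/(4m-1)})=Cr^{1/(4m-1)}$ and $\mathcal T^*r=Cr$. By Schur's test, $\mathcal T$ is bounded on $L^{4m}(d\mu)$. The set $\{t_1\le t<T_+,\ r\ge\delta\}$ has finite $\mu$-measure. Thus \eqref{Duh} gives $\|v\|\le C_u+C\eta_0^{2m}\|v\|$ in $L^{4m}(\{t_1\le t\le t_2\},d\mu)$, uniformly in $t_2$. Again $u$ scatters.
\end{proof}

\section{Rigidity of weakly radiating solutions}\label{S:rigid}
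\subsection{Statement}
Fix $A\ge2$. If $\iota=1$ and $m>2$, call a time $t_1$ \emph{admissible} if $\sup_r|v(t_1,r)|\le A$. In all other cases every time is admissible, and we take $A=2$. Let
\begin{equation}\label{eta}
\eta=\exp(-C_0A^p),
\end{equation}
where $C_0$ is any sufficiently large constant depending on $m$.

\begin{proposition}\label{P:rigid}
Assume $m\neq2$. Let $t_1$ be admissible, let $Q=\{t_1\le a\le a_0,\ b_0\le b\le t_1\}$ be contained in $\{0\le t<T_+\}$, and let $\rho=\min(a_0-t_1,t_1-b_0)>0$. Assume that on $Q$
$$|w[a,b_0]-w[t_1,b_0]|\le\eta^p(a-t_1)^\beta,\qquad|w[a_0,b]-w[a_0,t_1]|\le\eta^p(t_1-b)^\beta.$$
Assume also that $|w|\le\eta^p\rho^\beta$ at a corner of $Q$ joined to $[t_1,t_1]$ by a side of length $\rho$. Then $|v|<\eta$ on $Q$.
\end{proposition}

\subsection{Proof of Proposition \ref{P:rigid}}
We argue by contradiction. Let $\lambda>0$ be the largest value of $r$ on $Q\cap\{|v|\ge\eta\}$, attained at a point $P$.

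\EMPH{Step 1. Reduction to almost constant data} On $Q$,
$$w[a,b]=w[a,b_0]+w[a_0,b]-w[a_0,b_0]-\frac14\iint_{[a,a_0]\times[b_0,b]}N.$$
Let $z[a,b]$ be the right-hand side with the integral restricted to $\{r'>\lambda\}$, and let $\ell=z[t_1,t_1]$. The assumptions and \eqref{key} give
$$|z-\ell|\lesssim\eta^pr^\beta\ \text{ on }Q,\qquad|\ell|\lesssim\eta^p\rho^\beta.$$
Since $w=z$ at $P$, we have $|\ell|\ge\frac12\eta\lambda^\beta$, and thus $\lambda\le\rho/2$. It follows that $|v(P)|=\eta$, that $|\ell|\approx\eta\lambda^\beta$, and that $Q$ contains the triangle $\Delta=\{|t-t_1|\le r\le\lambda\}$.

After a translation, a rescaling and a change of sign, we may assume $t_1=0$ and $\ell=1$. Then $\lambda^\beta\approx1/\eta$ is large, and on $\Delta$
\begin{equation}\label{side}
w=1+\zeta-\frac\iota2\iint_{\Gamma}r'^{-2m}f(w)\,dt'\,dr',\qquad|\zeta|\lesssim\eta^pr^\beta\lesssim\eta^{2m},
\end{equation}
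where $\Gamma=\Gamma(t,r)=\{r\le r'\le\lambda,\ |t'-t|\le r'-r\}$.

If $\iota=-1$, then \eqref{side} and continuity in decreasing $r$ give $w\ge\frac12$ on $\Delta\cap\{r>0\}$. This contradicts $w(0,0)=0$. From now on $\iota=1$.

\EMPH{Step 2. Comparison with a stationary solution} Let $Y$ solve $Y''=-r^{-2m}f(Y)$ on $(0,\lambda]$, with $Y(\lambda)=1$ and $Y'(\lambda)=0$. Let $V=r^{-\beta}Y$. For a large constant $r_0$, we have $\frac12\le Y\le1$ and $0\le Y'\lesssim r^{1-2m}$ on $[r_0,\lambda]$. The function $d(r)=\sup_{|t|\le r}|w-Y|$ satisfies
$$d(r)\le C\eta^{2m}+p\int_r^\lambda s^{1-2m}(|Y|+d)^{2m}d(s)\,ds.$$
Suppose $|V|\le B$ on $[r_1,r_0]$. Gr\"onwall's lemma and a bootstrap give
\begin{equation}\label{Gron}
d(r)\le C\eta^{2m}(r_0/r_1)^{p(B+1)^{2m}}\quad\text{for }r_1\le r\le\lambda,
\end{equation}
provided the right-hand side is less than $\min(1,r_1^\beta)$.

\EMPH{Step 3. The case $m>2$} The Pohozaev function
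$$\mathcal P=\tfrac12Y'(rY'-Y)+\tfrac1{p+1}r^{1-2m}|Y|^{p+1}$$
satisfies $\mathcal P(\lambda)>0$ and $\mathcal P'=-\frac{m-2}{p+1}r^{-2m}|Y|^{p+1}$. Hence $\mathcal P\ge c$ on $(0,r_0]$.

If $r\le r_0/2$ and $|V|\le A+1$ on $[r,2r]$, the equation gives $|Y'(r)|\lesssim A^pr^{\beta-1}$. Then $c\le\mathcal P(r)\lesssim A^{2p}r^{2\beta-1}$, and since $2\beta>1$ this forces $r\ge A^{-C}$. So there is a largest $r_1<r_0$ with $|V(r_1)|=A+1$, and $r_1\ge A^{-C}$. By \eqref{eta} and \eqref{Gron} with $B=A+1$, we have $d(r_1)<r_1^\beta$. Thus $|v(0,r_1)|>A$, which contradicts admissibility.

\EMPH{Step 4. The case $m<2$} Let $\kappa=1-2\beta>0$ and $\gamma=\beta(1-\beta)$. In the variable $-\log r$,
$$\ddot V+\kappa\dot V-\gamma V+f(V)=0,$$
and $h=\frac12\dot V^2-\frac\gamma2V^2+\frac1{p+1}|V|^{p+1}$ decreases. At $r=r_0$ we have $V\approx r_0^{-\beta}$ and $h=-\frac12V^2(\beta\kappa+O(r_0^{2-2m}))$. So $(V,\dot V)$ lies in a compact subset of $\{h<0,\ V>0\}$ which does not depend on $\lambda$. On such a set the flow converges uniformly to $(V_*,0)$, where $V_*^{2m}=\gamma$. Given a small $\delta>0$, there is therefore $r_1=r_1(\delta)$ such that $|V-V_*|\le\delta$ for $r\le r_1$. Also $|V|\lesssim1$ on $(0,r_0]$.

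Let $k=f'(V_*)=p\gamma$ and $y=w-Y-\zeta$. By \eqref{side}, $y$ has zero Cauchy data on $\{r=\lambda\}$ and
$$\partial_r^2y-\partial_t^2y+kr^{-2}y=g:=kr^{-2}y-r^{-2m}\big(f(Y+\zeta+y)-f(Y)\big).$$
Riemann's formula gives
$$y=\frac12\iint_\Gamma\mathsf P(\xi)\,g\,dt'\,dr',\qquad\xi=\frac{r^2+r'^2-(t-t')^2}{2rr'}\ge1,$$
where $\mathsf P$ is the regular solution of $((\xi^2-1)\mathsf P')'+k\mathsf P=0$ with $\mathsf P(1)=1$. Indeed, $r^2(\partial_r^2-\partial_t^2)\mathsf P(\xi)=((\xi^2-1)\mathsf P')'$, and $\xi=1$ on the null sides of $\Gamma$.

The decay exponents of $\mathsf P$ at infinity solve $\nu(1-\nu)=k$. Since $k>\beta(1-\beta)$ and $\beta<\frac12$, their real parts exceed $\beta$. So $|\mathsf P(\xi)|\lesssim\xi^{-\nu}$ for some $\nu\in(\beta,\frac12)$. As $\xi\ge(r'-|t-t'|)/2r$,
\begin{equation}\label{Riem}
\iint_\Gamma|\mathsf P(\xi)|\,r'^{\beta-2}\,dt'\,dr'\lesssim r^\nu\int_r^\infty r'^{\beta-1-\nu}dr'\lesssim r^\beta.
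\end{equation}
For $r\ge r_1$, \eqref{Gron} gives $|y|\le C_\delta\eta^{2m}$ and $|g|\le C_\delta\eta^{2m}r^{\beta-2}$. For $r\le r_1$, Taylor's formula gives $|g|\lesssim(\eta^p+\delta^2)r^{\beta-2}$ as long as $|y|\le\delta r^\beta$. By \eqref{Riem}, this last bound improves to $|y|\le(C_\delta\eta^{2m}+C\delta^2)r^\beta\le\frac\delta2r^\beta$, if we take first $\delta$ and then $\eta$ small. It therefore holds down to $r=0$, and $v(0,r)\ge V_*-3\delta>0$ for $r\le r_1$. This contradicts $v(0,r)\to0$ as $r\to0$.\qed

\section{Lower bounds for global solutions}\label{S:global}
\subsection{Calm scales}
In this section and the next, $\eta$ is given by \eqref{eta} and
$$\eps=\eta^{p+1},\qquad K=\eps^{-n_0}.$$
The exponent $n_0\geq 2m$ is a large constant depending only on $m$, and $C_0$ is chosen after $n_0$.

Let $(\X,q)$ be one of $(\LL,m)$, $(\HH,2)$, $(\X^q,q)$. Given $\Phi\in\X$ and $x_0\in\R$, let $I_j^\pm=x_0\pm[2^{j-1},2^{j+1}]$. If $\X=\LL$, or if $\X=\HH$ and $m>2$, let $c_j=\max_\pm\|\Phi'\|_{L^m(I_j^\pm)}$. Otherwise let $c_j=\max_\pm[\Phi]_{I_j^\pm}$. In all cases $[\Phi]_{I_j^\pm}\le c_j$. Put $\gamma_j=\sum_{i\le j}2^{\beta(i-j)}c_i$. We say that $k\in\mathbb Z$ is \emph{calm} for $(\Phi,x_0)$ if
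$$\sum_{|j-k|\le n}\gamma_j^q\le\eps^{2q}(n+1)\quad\text{for all }n\ge0.$$
\begin{lemma}\label{L:calm}
\begin{enumerate}
\item At most $C\eps^{-2q}\|\Phi\|_\X^q$ integers are not calm.
\item The oscillation of $\Phi$ on $\{|x-x_0|\le2^j\}$ is at most $C2^{j\beta}\gamma_j$.
\item If $k$ is calm, then $\gamma_j\le\eps^2(1+|j-k|)$ for all $j$, and $|\Phi(x)-\Phi(y)|\le\eps|x-y|^\beta$ whenever $2^k\le\max(|x-x_0|,|y-x_0|)\le2^{k+1}K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that $\sum c_j^q\lesssim\|\Phi\|^q_\X$. This is clear for $\LL$, and follows from \eqref{Morrey} for $\X^q$. For $\HH$ with $m>2$, let $\sigma=s_c-1\in(0,\frac12)$. By Sobolev's inequality, $\|\Phi'\|_{L^m(I_j^\pm)}$ is bounded by the $\dot H^\sigma(I_j^\pm)$ seminorm of $\Phi'$ plus $2^{-j\sigma}\|\Phi'\|_{L^2(I_j^\pm)}$. The squares of these terms are summable, by Hardy's inequality for the second one.

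Now (1) follows from Young's inequality and the weak type maximal inequality on $\mathbb Z$. Point (2) follows by summing over the intervals $I_i^\pm$, $i\le j$. In (3), the bound on $\gamma_j$ is immediate. Choose $j\geq k$ with $2^j\le\max(|x-x_0|,|y-x_0|)\le2^{j+1}$. Either $x$ and $y$ lie in the same $I_j^\pm$, or $|x-y|\ge2^{j-1}$ and (2) applies. The H\"older quotient is thus at most $C\eps^2\log K\le\eps$.
\end{proof}
For $\Psi_0$ we always use the space containing the data. At most $C_u\eps^{-2p}$ integers are then not calm for $(\Psi_0,x_0)$, uniformly in $x_0$.

\subsection{Radiation at every scale}
Assume that $T_+=\infty$ and that $u$ does not scatter.
\begin{proposition}\label{P:global}
There is $R_0$, depending on $u$ but not on $A$, with the following property. If $R\ge R_0$ is admissible, $R\in[2^k,2^{k+1}]$ and $t\ge KR$, then $k$ cannot be calm for both $(\Psi_0,0)$ and $(\Psi_t,0)$.
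\end{proposition}
\begin{proof}
Fix $\eta_1$ much smaller than $\eps_0$ and $\eta_0$; we may assume $\eta\le\eta_1$. By \eqref{little}, choose $R_0$ such that $|\Psi_0(x)-\Psi_0(y)|\le\eta_1|x-y|^\beta$ if $|x-y|\ge R_0$ or $x,y\ge R_0$. Suppose that $k$ is calm for both functions. By Lemma \ref{L:calm},
$$|\Psi_0(x)-\Psi_0(R)|+|\Psi_t(x)-\Psi_t(R)|\le2\eps|x-R|^\beta\quad\text{for }|x|\le KR.$$
Lemma \ref{L:small} gives $|v|\lesssim\eta_1$ on $\{b\le-R\}$, and $|v|\lesssim\eps$ on $\{b\le-R,\ a\le KR\}$.

On $\Omega=\{|b|\le R,\ a\ge3R,\ a+b\le2t\}$, formula \eqref{out} gives
$$w[a,b]=w[a,-R]-\Psi_t(b)+\Psi_t(-R)-\frac14\int_{-R}^b\int_a^{2t-b'}N\,da'\,db'.$$
So $\omega(\rho)=\sup_{\Omega\cap\{r\ge\rho\}}|v|$ satisfies $\omega\le C\eta_1+C\omega^p$. By continuity in decreasing $\rho$, starting from the corner $[2t+R,-R]$, we get $|v|\lesssim\eta_1$ on $\Omega$.

We apply Proposition \ref{P:rigid} with $t_1=R$, $b_0=-R$ and $a_0=KR$. At the corner, $|w[R,-R]|\lesssim\eps R^\beta$. By \eqref{in} and \eqref{key}, $|w[a,-R]-w[R,-R]|\lesssim\eps(a-R)^\beta$. By \eqref{out} and the bound on $\Omega$,
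$$|w[a_0,b]-w[a_0,R]|\lesssim\eps(R-b)^\beta+(R-b)(KR)^{\beta-1}\lesssim\eps(R-b)^\beta.$$
Hence $|v|<\eta$ on $Q$.

The set $\{a\ge R,\ 0\le a+b\le2R\}$ is contained in $Q\cup\{b\le-R\}$, so $|v|\lesssim\eta_1$ on it. In particular $|v(R,\cdot)|\lesssim\eta_1$. By \eqref{in} and \eqref{key}, also $[\Psi_R]_{[R,\infty)}\lesssim\eta_1$. Proposition \ref{P:crit} shows that $u$ scatters, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:limit} and \ref{T:rate} when $T_+=\infty$]
Suppose $\|\vec u(t_n)\|_{\X^q}\le M$ with $t_n\to\infty$. All the $t_n$ are admissible for a fixed $A$. Infinitely many intervals $[2^k,2^{k+1}]$ contain some $t_n$. Applying Proposition \ref{P:global} with $t=t_{n'}$ and $n'$ large, we contradict Lemma \ref{L:calm}(1). This proves Theorem \ref{T:limit}.

Next fix $t$, and take $A=A(t)$ in case (b). Proposition \ref{P:global} applies to every $R=2^k\in[R_0,t/K]$. Counting these integers $k$ gives
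\begin{equation}\label{count}
L(t)\le C\log K+C_u\eps^{-2p}+C\eps^{-2q}\|\vec u(t)\|^q_\X\le e^{CA^p}\big(C_u+\|\vec u(t)\|_\X^q\big).
\end{equation}
By Theorem \ref{T:limit}, $C_u$ is absorbed for large $t$. This gives (a) and the first inequality in (b). The second one follows because $A(t)\lesssim1+\sup_{s\le t}\|\vec u(s)\|_\X$.
\end{proof}

\section{Lower bounds for blow-up solutions}\label{S:blowup}
Let $T=T_+<\infty$. If \eqref{away} fails, the second part of Lemma \ref{L:small} gives $[\Psi_t]_\R\ge C_u^{-1}(T-t)^{-1/m}$ for $t$ close to $T$, and both theorems follow. We thus assume \eqref{away}. By \eqref{in},
$$\partial_aw[a,b]=\Psi_0'(a)+g[a,b],\qquad g[a,b]:=\frac14\int_{-a}^bN[a,b']\,db'.$$

\subsection{Proof of Theorem \ref{T:limit}}
\begin{lemma}\label{L:finite}
Let $0<T-t\le R$, let $t_1\in[t-4R,t-2R]$ be admissible, and let $a_0=t+2R$ and $T/2\le b_0\le t-10R$. The following cannot both hold.
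\begin{enumerate}
\item[(i)] $|\Psi_t(x)-\Psi_t(y)|\le\eps|x-y|^\beta$ whenever $R\le\max(|x-t|,|y-t|)\le t-b_0$.
\item[(ii)] $|w[a,b_0]-w[t_1,b_0]|\le2\eps(a-t_1)^\beta$ for $a\in[t_1,a_0]$, and $[w[\cdot,b_0]]_{[t_1,a_0]}\le\eta_0/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume both. By (i) and Lemma \ref{L:small}, applied backward in time, $|v|\lesssim\eps$ on $\{a\ge a_0,\ b\ge b_0,\ a+b\le2t\}$. This set contains the side $\{a=a_0\}$ of $Q=[t_1,a_0]\times[b_0,t_1]$. By \eqref{out} and \eqref{key}, $[w[a_0,\cdot]]_{[b_0,t_1]}\lesssim\eps$. Moreover $\rho=a_0-t_1\le t_1-b_0$ and $|w[a_0,t_1]|\lesssim\eps\rho^\beta$.

Proposition \ref{P:rigid} gives $|v|<\eta$ on $Q$. By (ii), \eqref{in} and \eqref{key}, $[\Psi_{t_1}]_{[t_1,a_0]}\le\eta_0/2+C\eta^p\le\eta_0$. Since $t_1+\rho=a_0>T$, this contradicts Proposition \ref{P:crit}.
\end{proof}

Suppose that $\|\vec u(t_n)\|_{\X^q}\le M$ with $t_n\to T$, and fix $A$ such that all $t_n$ are admissible. Along a subsequence, $\Psi_{t_n}-\Psi_{t_n}(T)$ converges locally uniformly to some $\Psi_T$, which lies in $\X^q$ by Fatou's lemma. By \eqref{away}, $\Psi'_{t_n}-\Psi_T'\to0$ uniformly on $\{|x-T|\ge\delta\}$ for every $\delta>0$. Using \eqref{little}, choose $\rho_0\le T/2$ with $[\Psi_T]_{[T-\rho_0,T+\rho_0]}\le\eps/2$.

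Let $b_0=T-\rho_0$, $t_1=t_n$, $R=(T-t_n)/3$ and $t=t_{n'}$. The function $g[\cdot,b_0]$ is bounded near $T$, and $\Psi_0$ satisfies \eqref{little}. So (ii) holds if $n$ is large. For this $n$, (i) holds if $n'$ is large: use the uniform convergence of $\Psi_{t_{n'}}$ when $|x-y|\ge R/2$, and that of its derivative otherwise. This contradicts Lemma \ref{L:finite}, and Theorem \ref{T:limit} is proved.

\subsection{A weighted inequality}
To obtain a rate we must control the incoming wave $g$, which is generated at scales where the solution may be large. For $m<2$ the data need not have finite energy, and we use the next lemma. Modified energies with a similar purpose appear in \cite{Do}.

\begin{lemma}\label{L:comm}
Let $J=[x_1,x_2]\subset[-\frac12,1]$ and $[F]_{[-2,2]}\le\delta$, with $\delta$ small. If $W-F\in C^1(J)$ and $g=(W-F)'$, then
$$\int_J(1+x)\,g\,f(W)\,dx\le C\big(1+|W(x_2)|^{p+1}\big)+C\delta\int_Jg^2\,dx.$$
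\end{lemma}
\begin{proof}
Let $F_h$ be a mollification of $F$ at scale $h\le1$, so that $|F-F_h|\lesssim\delta h^\beta$ and $|F_h'|\lesssim\delta h^{\beta-1}$ on $J$. Put $y=W-F+F_1$ and $h(s)=(1+|s|)^{-m}$, and define
$$\mathcal F(x)=\int_0^{y(x)}f\big(s+F_{h(s)}(x)-F_1(x)\big)\,ds.$$
Then $c|y|^{p+1}-C\le\mathcal F\le C(1+|y|)^{p+1}$. Since $h(s)^\beta=(1+|s|)^{1-m}$ and $h(s)^{\beta-1}=1+|s|$,
\begin{align*}
\mathcal F'&=(g+F_1')f\big(W+F_{h(y)}-F\big)+\int_0^yf'\big(s+F_{h(s)}-F_1\big)\big(F'_{h(s)}-F_1'\big)\,ds\\
&=gf(W)+O\big(\delta|g|(1+|y|)^{m+1}+\delta(1+|y|)^{p+1}\big).
\end{align*}
Multiply by $1+x$ and integrate by parts. The term $-\int_J\mathcal F$ absorbs the errors in $|y|^{p+1}$, and the boundary term at $x_1$ is bounded above by a constant.
\end{proof}

\subsection{Proof of Theorem \ref{T:rate}}
Fix a small $\delta\le\eta_0/4$, depending only on $m$ and chosen before $C_0$. Choose $\rho_0\le T/4$ such that $[\Psi_0]_{[T-3\rho_0,T+3\rho_0]}\le\delta$. Fix $t$, and take $A=A(t)$ in case (b). Let $R=2^k\in[T-t,\rho_0/K]$. In case (a), assume also that $R$ is less than a small constant depending on $u$.

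We will show that $k$ cannot be calm for both $(\Psi_0,t)$ and $(\Psi_t,t)$. Counting these integers $k$ then gives \eqref{count}, and the theorem follows as in Section \ref{S:global}.

Suppose that $k$ is calm for both, and let $t_1=t-2R$, $a_0=t+2R$, $b_0=t-KR$. In view of Lemma \ref{L:calm}(3), we contradict Lemma \ref{L:finite} once we prove that
\begin{equation}\label{goal}
\Big|\int_x^yg[a,b_0]\,da\Big|\le\eps|x-y|^\beta\quad\text{for }x,y\in[t_1,a_0].
\end{equation}
Below, $\gamma_j$ refers to $(\Psi_t,t)$, and $\Lambda(\sigma)=\log(2+\sigma/R)$.

\EMPH{Case 1: $\iota=1$, $m>2$} Here $|g[a,b_0]|\lesssim A^p(KR)^{\beta-1}\le A^p\eps^2R^{\beta-1}$, which gives \eqref{goal}.

\EMPH{Case 2: $\iota=-1$, $m>2$} Here $c_j$ is an $L^m$ norm of $\Psi_t'$, and $2\beta>1$. By H\"older's inequality and Lemma \ref{L:calm}, for $\sigma\ge R$,
\begin{align*}
\int_0^\sigma\big((\partial_tw)^2+(\partial_rw)^2+r^{-2m}|w|^{p+1}\big)(t,r)\,dr&\lesssim\sum_{2^j\le2\sigma}2^{j(2\beta-1)}(\gamma_j^2+\gamma_j^{p+1})\\
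&\lesssim\sigma^{2\beta-1}\Lambda(\sigma)^{p+1}.
\end{align*}
By the energy identity on the triangle $\{a\ge a_0,\ b\ge t-\sigma,\ a+b\le2t\}$, the same quantity bounds $\int_{t-\sigma}^{t_1}(\partial_bw[a_0,b])^2db$. Also $|w[a_0,t_1]|=|w(t,2R)|\lesssim R^\beta$. By the Cauchy--Schwarz inequality, there is a constant $C_1\geq1$ such that
$$|w[a_0,t-\sigma]|\le C_1\sigma^\beta\Lambda(\sigma)^{m+1}\quad\text{for }KR\le\sigma\le t.$$
We claim that the same bound holds for all $a\in[t_1,a_0]$, with $2C_1$ in place of $C_1$. We argue by continuity in decreasing $\sigma$, starting from $\sigma=t$, where $|g|\le C_u$. As long as the claim holds,
\begin{equation}\label{gD}
|g[a,t-\sigma]|\le C_u+C\sigma^{\beta-1}\Lambda(\sigma)^{(m+1)p}.
\end{equation}
Since $K$ is large and $R$ is small, it follows that
$$|w[a,t-\sigma]-w[a_0,t-\sigma]|\le(4R)^\beta+4R\sup_{a'\in[t_1,a_0]}|g[a',t-\sigma]|\le\tfrac12\sigma^\beta.$$
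This closes the bootstrap. Now \eqref{gD} with $\sigma=KR$ gives \eqref{goal}.

\EMPH{Case 3: $\iota=1$, $m<2$} Let $\kappa=1-2\beta>0$. We write $a=t+x$ and $b=t-\sigma$, with $KR\le\sigma\le\rho_0$. Call $j$ \emph{bad} if $\gamma_j>\delta$. Let $\mathcal B$ be the union of the intervals $(2^{j-1},2^j]$ with $j$ bad, and let
$$\alpha(\sigma)=\sup\big(\{2R\}\cup(\mathcal B\cap(0,\sigma])\big).$$
The function $\alpha$ is nondecreasing, and $2R\le\alpha(\sigma)\le\sigma$. We have
\begin{equation}\label{top}
|v[t+\alpha(\sigma),t-\sigma]|\lesssim\Lambda(\sigma).
\end{equation}
Indeed, if $\alpha(\sigma)=\sigma$ the point lies on the time slice $t$, and Lemma \ref{L:calm} applies. Otherwise $(\alpha(\sigma),\sigma]$ does not meet $\mathcal B$. By Lemma \ref{L:calm}(2), $|\Psi_t(a)-\Psi_t(b)|\lesssim\delta r^\beta$ on $\{a\ge t+\alpha(\sigma),\ b\ge t-\sigma,\ a+b\le2t\}$, and Lemma \ref{L:small} applies.

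Since $k$ is calm, at most $(\eps^2/\delta)(n+1)$ integers in $[k,k+n]$ are bad. Each bad integer contributes at most $2$ to the integral of $\alpha(s)/s^2$. Hence
\begin{equation}\label{alpha}
\int_{KR}^\sigma\frac{\alpha(s)}{s^2}\,ds\lesssim1+\delta\log(\sigma/R).
\end{equation}

We now use a weighted energy on outgoing rays, in the spirit of the $r^p$ method \cite{DaR}:
$$\mathcal I(\sigma)=\int_{-2R}^{\alpha(\sigma)}\Big(1+\frac x\sigma\Big)^pg[t+x,t-\sigma]^2\,dx.$$
Since $\partial_bg=\frac14r^{-2m}f(w)$ and $r=\frac\sigma2(1+\frac x\sigma)$,
$$-\partial_\sigma\Big(\big(1+\tfrac x\sigma\big)^pg^2\Big)=\frac{px}{\sigma^2}\big(1+\tfrac x\sigma\big)^{p-1}g^2+\frac{2^{2m-1}}{\sigma^{2m}}\big(1+\tfrac x\sigma\big)gf(w).$$
We apply Lemma \ref{L:comm} with $F(x)=\sigma^{-\beta}\Psi_0(t+\sigma x)$ and $W(x)=\sigma^{-\beta}w[t+\sigma x,t-\sigma]$, and we use \eqref{top}. The interval of integration shrinks as $\sigma$ decreases. Hence, for $KR\le\sigma_1\le\rho_0$,
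$$\mathcal I(\sigma_1)\le\mathcal I(\rho_0)+C\int_{\sigma_1}^{\rho_0}\Big(\Big(\frac{\alpha(\sigma)}{\sigma^2}+\frac\delta\sigma\Big)\mathcal I(\sigma)+\frac{\Lambda(\sigma)^{p+1}}{\sigma^{1+\kappa}}\Big)\,d\sigma.$$
By \eqref{away}, $\mathcal I(\rho_0)\le C_u$. If $\delta$ is small, \eqref{alpha} bounds the Gr\"onwall factor between $KR$ and $\sigma$ by $C(\sigma/R)^{\kappa/2}$. Therefore
$$\mathcal I(KR)\le C_uR^{-\frac\kappa2}+C\int_{KR}^\infty\Big(\frac\sigma R\Big)^{\frac\kappa2}\frac{\Lambda(\sigma)^{p+1}}{\sigma^{1+\kappa}}\,d\sigma\le\big(C_uR^{\frac\kappa2}+CK^{-\frac\kappa4}\big)R^{-\kappa}.$$
For $n_0$ large and $R$ small, this is at most $\eps^3R^{-\kappa}$. Since $\frac12-\beta=\frac\kappa2$, the Cauchy--Schwarz inequality gives \eqref{goal}. This completes the proof of Theorem \ref{T:rate}.\qed

\section{A global solution with logarithmic growth}\label{S:example}
We prove Theorem \ref{T:example}, so $\iota=1$ and $1<m<2$. We combine hyperbolic coordinates, used for the defocusing equation in \cite{Do}, with the potential well of Payne and Sattinger \cite{PS}.

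\EMPH{Step 1. Hyperbolic coordinates} Let $t=e^s\cosh y$, $r=e^s\sinh y$ and $w=e^{\beta s}Z(s,y)$. The equation becomes
\begin{equation}\label{hyp}
\partial_s^2Z+2\beta\partial_sZ+\beta^2Z-\partial_y^2Z=(\sinh y)^{-2m}f(Z),\qquad Z(s,0)=0.
\end{equation}
Equivalently, $U=w/y$ is a radial solution on $\R^3$ of
$$\partial_s^2U-\Delta U=e^{(2-2m)s}(y/\sinh y)^{2m}f(U).$$
This equation is energy-subcritical. By the standard theory, \eqref{hyp} is locally well-posed in $H^1_0\times L^2(0,\infty)$, and a solution continues as long as this norm is bounded. Since $f\in C^3$, the regularity $H^4\times H^3$ of $(U,\partial_sU)$ persists. Let
$$\|Z\|^2=\int_0^\infty(\partial_yZ)^2+\beta^2Z^2\,dy,\qquad G(Z)=\int_0^\infty\frac{|Z|^{p+1}}{(\sinh y)^{2m}}\,dy.$$
The energy $E=\frac12\|\partial_sZ\|_{L^2}^2+\frac12\|Z\|^2-\frac1{p+1}G(Z)$ satisfies $E'=-2\beta\|\partial_sZ\|_{L^2}^2$.

We have $|Z|\lesssim\|Z\|\min(1,y^{1/2})$ and $m<2$, so $S=\sup_{\|Z\|=1}G(Z)$ is finite. Together with $\|Z\|_{L^\infty}^2\lesssim\|Z\|_{L^2}\|Z\|$, the same bound shows that $G$ is uniformly continuous for the $L^2$ distance on bounded subsets of $H^1_0$.

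\EMPH{Step 2. A threshold solution} Let $d>0$ be the maximum of $\rho^2/2-S\rho^{p+1}/(p+1)$, attained at $\rho_*>0$. If $E<d$, then $\|Z\|\ne\rho_*$. So the disjoint open sets $\mathcal O_\pm=\{E<d,\ \pm(\|Z\|-\rho_*)>0\}$ are invariant for increasing $s$.

Given a small $\delta>0$, choose $Z_0\in C_c^\infty(0,\infty)$ with $\|Z_0\|=1$ and $G(Z_0)\ge S/2$ so close to $S$ that $E(\theta Z_0,0)\le d+\delta$ for all $\theta\ge0$. Consider the solutions with data $(\theta Z_0,0)$ at $s=0$. The values of $\theta$ for which the solution enters $\mathcal O_-$, respectively $\mathcal O_+$, form two disjoint open sets. The first contains $0$ and the second contains all large $\theta$. By connectedness, some $\theta$ belongs to neither. For this solution, on its whole forward lifespan,
$$d\le E\le d+\delta,\qquad\int\|\partial_sZ\|_{L^2}^2\,ds\lesssim\delta.$$
Since $E(0)>0$, we also have $G(Z(0))\le C_1$, with $C_1$ independent of $\delta$.

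\EMPH{Step 3. Boundedness} Let $\chi\ge0$ be a translate of a fixed bump function with integral $1$, supported in a unit interval $I$ of the lifespan. Multiplying \eqref{hyp} by $\chi Z$ gives
$$\int\chi\Big(2E-\frac{p-1}{p+1}G(Z)\Big)ds=\int2\chi\|\partial_sZ\|^2_{L^2}+(\chi'-2\beta\chi)\langle Z,\partial_sZ\rangle\,ds.$$
Hence
\begin{equation}\label{vir}
\Big|\frac{p-1}{p+1}\int\chi\,G(Z)\,ds-2d\Big|\lesssim\sqrt\delta\,\big(1+\sup_I\|Z\|\big).
\end{equation}
Let $\Xi=C_1+4d+6$, and suppose that $G(Z)$ first reaches $\Xi$ at $s=s_1$. On $[0,s_1]$, $\|Z\|$ is bounded independently of $\delta$. For $s\in[s_1-1,s_1]\cap[0,s_1]$ we have $\|Z(s)-Z(s_1)\|_{L^2}\lesssim\sqrt\delta$, so $G(Z(s))\ge\Xi-1$ if $\delta$ is small. This forces $s_1\ge1$ and contradicts \eqref{vir}.

We now fix $\delta$. Then $G(Z)<\Xi$ for all $s$, so $Z$ is global and bounded in $H^1_0\times L^2$. By \eqref{vir}, $G(Z(s))$ does not tend to $0$.

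\EMPH{Step 4. Return to flat time slices} By finite speed of propagation, $w=0$ for $b\le b_-$, for some $b_-\in(0,1)$. We extend $w$ by $0$ to all of $\{b\le b_-\}$. For $t\ge t_0=1/b_-$, the remaining points satisfy $e^{2s}=ab\ge1$. We obtain a $C^2$ solution $u$ on $[t_0,\infty)\times\R^3$ with compact support in space.

If $u$ scattered, $\sup_r|v(t,r)|$ would tend to $0$. Then $Z=(\sinh y)^\beta v$ would tend to $0$ pointwise, and $G(Z(s))\to0$ by dominated convergence. So $u$ does not scatter. After a time translation, Theorem \ref{T:rate} gives the lower bounds.

For the upper bounds we keep the original time variable. Since $\min(1,y)\approx r/a$,
$$|w|\lesssim(ab)^{\beta/2}(r/a)^{1/2},\qquad|N|\lesssim r^{\frac12-m}a^{-p/2}(ab)^{p\beta/2}.$$
In particular $|v|\lesssim(r/t)^{\frac12-\beta}$ for $r\le t$, so $\|u(t)\|_{L^{3m}}^{3m}\approx\int|v|^{3m}\frac{dr}r$ is bounded. Fix $\nu\in(0,\frac12)$ with $\nu>m-\frac32$. Direct integration gives
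\begin{equation}\label{rays}
\int_{b_-}^b|N[a,b']|\,db'\lesssim a^{\beta-1}\Big(\frac ar\Big)^\nu,\qquad\int_a^\infty|N[a',b]|\,da'\lesssim b^{\beta-1}\Big(1+\Big(\frac br\Big)^\nu\Big).
\end{equation}
The function $\Psi_t'$ is supported in $[b_-,2t]$. We claim that
\begin{equation}\label{blocks}
\|\Psi_t'\|_{L^2(R,2R)}\lesssim R^{\beta-\frac12}\quad\text{for all }R\ge b_-.
\end{equation}
For $x>t$, $\Psi'_t(x)$ is an incoming wave which vanishes at $b=b_-$, and the first bound in \eqref{rays} suffices. For $x<t$, it is an outgoing wave. On the hyperboloid $e^s=4R/b_-$ we have $2b\,\partial_bw=e^{\beta s}(\partial_sZ+\beta Z-\partial_yZ)$ and $|db|=b\,|dy|$. So the $L^2(db)$ norm of $\partial_bw$ over $b\in[R,2R]$ is $O(R^{\beta-1/2})$ there, and $r\ge R$. We transport this estimate to time $t$ along outgoing rays, using the second bound in \eqref{rays}. This proves \eqref{blocks}.

By H\"older's inequality and summation over dyadic $R$, \eqref{blocks} gives $\|\Psi_t'\|_{L^m}^m\lesssim\log t$ and $[\Psi_t]_\R\lesssim1$. The bounds in $\X^q$, and thus in $\HH=\X^2$, follow from \eqref{GN}.\qed

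\end{document}
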